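# Analysis of an exactly divergence-free hybridized discontinuous Galerkin method on boundary-layer meshes: a sharp aspect ratio condition and viscosity-uniform convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse an exactly divergence-free hybridized discontinuous Galerkin method of degree $k\ge1$ for Stokes flow on curved, arbitrarily thin cells in two and three dimensions. Cells need only be regular after stretching in the wall-normal direction, so the mesh may be unstructured and may violate the maximum angle condition. Let $\Lambda$ bound the product of the aspect ratio and a regularised distance to the wall. We prove a pressure-robust velocity error estimate of order $\Lambda^2h^k$ whose relative size does not depend on the thickness of a boundary layer. A matching lower bound shows that, on this class of meshes, optimal order is guaranteed if and only if $\Lambda$ is bounded. For the generalised Stokes problem in any smooth domain we then obtain estimates that depend only on the solenoidal part of the force and are uniform in the viscosity. On extruded meshes these include an optimal estimate in the balanced norm and convergence of the scaled wall shear stress.

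## 1 Introduction

Adding a gradient to the force in an incompressible flow changes only the pressure. Discretisations that inherit this property are called pressure robust, and their velocity errors are not polluted by the pressure at small viscosity [14]. One way to obtain the property is to use $H(\mathrm{div})$-conforming, exactly divergence-free velocities, as in the discontinuous Galerkin method of [9] and the hybridized (HDG) methods of [18, 24]. Dean, Rhebergen and Wells [10] extended the method of [24] to non-affine cells by means of the Piola transform, and proved optimal estimates on shape-regular quadrilaterals. They left open the analysis of the high aspect ratio cells that are used in boundary layers.

Such cells are essential at small viscosity. On quasi-uniform meshes, the viscosity-uniform rate available for the generalised Stokes problem is only $h^{1/2}$ [13, 20]. It holds in an energy norm that gives no control of the relative error in the wall shear stress.

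Existing theory for pressure-robust methods on anisotropic meshes mainly concerns affine simplices. It rests on Raviart–Thomas and Brezzi–Douglas–Marini interpolation under the maximum angle condition [1, 2]. These estimates have been applied to a discontinuous Galerkin method in [2] and to low-order methods with velocity reconstruction in [3, 16]. Inf-sup constants on anisotropic meshes are studied in [15, 26]. A stretched unstructured mesh, however, typically has angles close to $\pi$. Large angles can prevent convergence even for the Poisson equation [5, 17, 23], and yet good results have been observed for boundary layers on such meshes [27]. Scalar interpolation estimates that exploit the alignment of the cells with the solution are known [11]. For divergence-free elements there is a further obstacle. Interpolation transfers the wall-normal velocity into the tangential velocity, multiplied by the aspect ratio.

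This work shows that incompressibility and the no-slip condition compensate for this effect up to a precise threshold: *the aspect ratio may grow like the reciprocal of the distance to the wall, and in general no faster.* If the threshold is exceeded by a factor $\Lambda$, the error is at most of order $\Lambda^2h^k$ (Theorem 1), and on some meshes it is at least of order $\min\{1,\Lambda^2h^k\}$ (Theorem 2). The upper bound covers curved triangles, quadrilaterals, tetrahedra, prisms and hexahedra. It uses no angle condition, product structure or inf-sup estimate. Smoothness is measured by conormal derivatives, a standard tool for inviscid limits [21].

We then remove all hypotheses on the solution. For the generalised Stokes problem in an arbitrary smooth domain, Theorem 3 gives viscosity-uniform convergence with $O(h^{-d}\log(2/\nu))$ cells. On extruded meshes it gives order $k$ in the balanced norm, in which the layer has size one, and order $k-\frac12$ for the scaled wall shear stress. Balanced estimates are known for scalar problems of second and higher order [12, 19, 22, 25], and we borrow from [22, 25] the use of an $L^2$-projection outside the layer. Here the divergence constraint couples the layer to the outer flow, and we control this coupling with a divergence-free truncation operator. We are not aware of an earlier balanced estimate for a Stokes discretisation on general curved domains.

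Section 2 describes the meshes and the method. Interpolation of divergence-free fields is studied in Section 3. The error estimate and its sharpness are proved in Section 4, and the viscosity-uniform estimates in Section 5. Conclusions follow in Section 6.

## 2 Stokes flow and the hybridized method on wall-adapted meshes

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with $C^\infty$ boundary $\Gamma$, or the periodic channel $(\mathbb R/\mathbb Z)^{d-1}\times(0,1)$. Given $\nu>0$, $\sigma\ge0$ and $f\in[L^2(\Omega)]^d$, we consider

$$
\sigma u-\nu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Gamma. \tag{1}
$$

The Stokes problem is the case $\sigma=0$. The case $\sigma>0$ describes Brinkman flow or an implicit time step. We use standard facts from [28]: $u\in[H^2(\Omega)]^d$ and $p\in H^1(\Omega)$, both are smooth if $f$ is, and the divergence has a bounded right inverse from $L^2_0(\Omega)$ to $[H^1_0(\Omega)]^d$.

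### 2.1 Definitions

We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$ and omit $\omega=\Omega$. Outward unit normals are denoted by $n$. The Piola pull-back of a vector field $v$ under a map $T$ is $\operatorname{adj}(DT)\,(v\circ T)$. All maps are taken to preserve orientation.

Let $z$ be the distance to $\Gamma$. Fix $\ell\in(0,\frac14]$ such that $\Psi(y,z)=y-z\,n(y)$ is a diffeomorphism from $\Gamma\times[0,\frac32\ell]$ onto $\{z\le\frac32\ell\}$. Cover $\Gamma$ by finitely many parametrisations $\gamma:B\to\Gamma$, where $B\subset\mathbb R^{d-1}$ is a ball and $\gamma$ extends to a smooth embedding of a larger ball. The *wall charts* are $\Phi(\xi,z)=\Psi(\gamma(\xi),z)$ on $B\times(0,\ell)$. The *interior chart* is the identity on $\{z>\ell/2\}$.

The Piola pull-back of $u$ under a chart is written $U=(U',U_d)$, where $U'$ has $d-1$ components. In a wall chart $U_d$ is a multiple of $u\cdot\nabla z$, and

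$$
\nabla\cdot u=0\iff \partial_zU_d=-\nabla_\xi\cdot U'. \tag{2}
$$

Similarly, the pull-back of $v$ under $\Psi$ consists of a tangent field $V_\tau(\cdot,z)$ on $\Gamma$ and a scalar $V_n$. The field $v$ is divergence-free if and only if $\operatorname{div}_\Gamma V_\tau+\partial_zV_n=0$.

For $\varepsilon\in(0,1]$, define the regularised wall distance $\rho=\varepsilon+z$. We identify functions with their representations in a chart. For a subset $\omega$ of the image of a chart $\Phi$, set

$$
[\varphi]_{m,s,\omega}^2=\sum_{|\beta|\le m}\int_{\Phi^{-1}(\omega)}\rho^{2\beta_d-2s}\,|\partial^\beta\varphi|^2 .
$$

The *conormal norm* is defined by letting $\|\varphi\|_{m,\rho}^2$ be the sum of $[\varphi]^2_{m,0,\omega}$ over the images $\omega$ of all charts. Near the wall it involves the derivatives $\partial_\xi$ and $\rho\,\partial_z$. These do not increase the size of a layer $e^{-z/\varepsilon'}$ of any thickness $\varepsilon'\ge\varepsilon$. Multiplication by a smooth function is bounded in these norms, uniformly in $\varepsilon$.

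### 2.2 Meshes

The mesh $\mathcal T_h$ is a conforming partition of $\Omega$ into cells $K=T_K(\hat K)$, where $\hat K$ is a reference simplex, square, cube or triangular prism. The two parametrisations of an interior facet agree up to an affine map. As in [10], the domain is represented exactly.

**Assumption 1 (Wall-adapted mesh).** Let $h,\varepsilon\in(0,1]$ and $\Lambda\ge1$. Each cell lies in a chart $\Phi$, and

$$
T_K(\hat x)=\Phi\big(a_K+D_KS_K(\hat x)\big),\qquad D_K=\operatorname{diag}(h,\dots,h,\delta_K),\qquad a_K\in\mathbb R^d,
$$

with $\delta_K=h$ in the interior chart. For a fixed constant $C_0$, the thickness satisfies

$$
\frac{h\rho}{C_0\Lambda}\le\delta_K\le C_0h\rho\quad\text{on }K. \tag{3}
$$

The map $S_K$ is a diffeomorphism onto its image with $|DS_K|+|(DS_K)^{-1}|\le C_0$, and either

- (a) $|D^jS_K|\le C_0h^{j-1}$ for $2\le j\le k+2$, or
- (b) $d=2$, $\hat K$ is the square and $S_K$ is bilinear.

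Case (a) is the usual regularity condition for curved cells [8], and case (b) is the setting of [10]. Both are imposed only after stretching. The upper bound in (3) says that the mesh resolves layers of thickness $\varepsilon$. The lower bound says that the aspect ratio $h/\delta_K$ is at most $C_0\Lambda/\rho$.

**Remark 1 (Examples).** Take any quasi-uniform simplicial mesh of size $h$ in the variables $(\xi,\log(1+z/\varepsilon))$. Its cells satisfy Assumption 1 with $\Lambda=1$, and their angles generally approach $\pi$ near the wall as $\varepsilon\to0$. For a global example, mesh $\{z>\ell\}$ with regular curved simplices [6]. Then extrude the boundary facets to $\Gamma$, using levels that are equally spaced in $\log(1+z/\varepsilon)$ with spacing comparable to $h$. When $\Lambda=1$ the number of cells is $O(h^{-d}\log(2/\varepsilon))$.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $\Omega$ and its charts, $k$, $C_0$ and the penalty parameter $\alpha$ below. We write $a\simeq b$ if $a\lesssim b\lesssim a$. Assumption 1 implies

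$$
\det DT_K\simeq|K|\simeq h^{d-1}\delta_K,\qquad |(DT_K)^{-1}|\lesssim\delta_K^{-1}.
$$

On $\partial K$, define the normal width $h_n=|(DT_K)^{-T}\hat n|^{-1}$. Then $h_n\gtrsim\delta_K$ and $h_n\,ds=\det DT_K\,d\hat s$. With

$$
N_K(\varphi)=|K|^{1/2}\|\varphi\circ T_K\|_{H^1(\hat K)},
$$

the trace theorem on $\hat K$ gives

$$
\|\varphi\|_K+\|h_n^{1/2}\varphi\|_{\partial K}+\delta_K\|\nabla\varphi\|_K+\delta_K\|h_n^{-1/2}\varphi\|_{\partial K}\lesssim N_K(\varphi). \tag{4}
$$

### 2.3 Discrete problem

Fix $k\ge1$. On a simplex, let $\hat V=[\mathbb P_k]^d$. Every other reference cell is a product $\hat E\times(0,1)$, and there we take the Raviart–Thomas space

$$
\hat V=\big(\mathbb{RT}_k(\hat E)\otimes\mathbb P_k\big)\times\big(\operatorname{div}\mathbb{RT}_k(\hat E)\otimes\mathbb P_{k+1}\big), \tag{5}
$$

where $\mathbb{RT}_k(\hat E)=\mathbb P_{k+1}$ if $\hat E$ is an interval. Let $\hat Q=\operatorname{div}\hat V$. Let $\bar Q(\hat F)$ be $\mathbb P_k$ on segments and triangles, and $\mathbb Q_k$ on squares. The normal traces of $\hat V$ lie in $\bar Q(\hat F)$.

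The discontinuous velocity space $V_h$ is obtained from $\hat V$ by the Piola transform. The spaces $Q_h$, $\bar Q_h$ and $\bar V_h$ are obtained from $\hat Q$, $\bar Q(\hat F)$ and $[\bar Q(\hat F)]^d$ by composition, and functions in $\bar V_h$ vanish on $\Gamma$. For pairs $\boldsymbol v=(v,\bar v)$, set

$$
|\!|\!|\boldsymbol v|\!|\!|^2=\sum_K\Big(\|\nabla v\|_K^2+\|h_n^{-1/2}(v-\bar v)\|_{\partial K}^2\Big).
$$

For $u\in[H^1_0(\Omega)]^d$, the pair $\boldsymbol u$ consists of $u$ and its trace on the facets.

Let $W(K)$ be the space of matrix fields $G$ such that the entries of $G\circ T_K$ lie in $\mathbb Q_{k-1}$. Let $\Pi$ be the $L^2(K)$-projection onto $W(K)$. Define

$$
\begin{aligned}
a_h(\boldsymbol u,\boldsymbol v)&=\sum_K\int_K\nabla u:\nabla v+\sum_K\int_{\partial K}\frac{\alpha}{h_n}(u-\bar u)\cdot(v-\bar v)\\
&\quad-\sum_K\int_{\partial K}\Big((\Pi\nabla u)n\cdot(v-\bar v)+(\Pi\nabla v)n\cdot(u-\bar u)\Big),\\
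b_h(v,\boldsymbol q)&=-\sum_K\int_Kq\,\nabla\cdot v+\sum_K\int_{\partial K}\bar q\,v\cdot n .
\end{aligned}
$$

The method seeks $\boldsymbol u_h\in V_h\times\bar V_h$ and $\boldsymbol p_h\in Q_h\times\bar Q_h$ such that

$$
\nu a_h(\boldsymbol u_h,\boldsymbol v)+\sigma(u_h,v)+b_h(v,\boldsymbol p_h)=(f,v),\qquad b_h(u_h,\boldsymbol q)=0 \tag{6}
$$

for all $\boldsymbol v\in V_h\times\bar V_h$ and $\boldsymbol q\in Q_h\times\bar Q_h$.

**Remark 2.** This is the scheme of [10] with the cell diameter replaced by $h_n$ and with $\Pi$ inserted. The proofs remain valid for any larger space $W(K)$ on which $\|G\|_{L^\infty(K)}\lesssim|K|^{-1/2}\|G\|_K$. If $T_K$ is a polynomial of bounded degree, one may take polynomials of a sufficiently high fixed degree divided by $(\det DT_K)^3$. This space contains the gradients of all discrete velocities, so $\Pi$ then disappears from (6).

By [10, Section 3], whose argument uses only the Piola transform and the inclusions between the reference spaces, the kernel of $b_h$ is

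$$
X_h=\{v\in V_h\cap H_0(\operatorname{div};\Omega):\ \nabla\cdot v=0\}.
$$

**Lemma 1 (Stability and consistency).** There is an $\alpha_0$, independent of $h$, $\varepsilon$ and $\Lambda$, such that for $\alpha\ge\alpha_0$ and all pairs of finite norm,

$$
a_h(\boldsymbol v,\boldsymbol v)\ge\tfrac12|\!|\!|\boldsymbol v|\!|\!|^2,\qquad |a_h(\boldsymbol w,\boldsymbol v)|\lesssim|\!|\!|\boldsymbol w|\!|\!|\,|\!|\!|\boldsymbol v|\!|\!|.
$$

Problem (6) is solvable and $\boldsymbol u_h$ is unique. For $v\in V_h\cap H_0(\operatorname{div};\Omega)$ and $\bar v\in\bar V_h$,

$$
\nu a_h(\boldsymbol u-\boldsymbol u_h,\boldsymbol v)+\sigma(u-u_h,v)-(p-p_h,\nabla\cdot v)=\nu R(\boldsymbol v), \tag{7}
$$

where $R(\boldsymbol v)=\sum_K\int_{\partial K}(\nabla u-\Pi\nabla u)n\cdot(v-\bar v)$.

*Proof.* For $G\in W(K)$ we have

$$
\|h_n^{1/2}G\|_{\partial K}^2\lesssim|K|\,\|G\|^2_{L^\infty(K)}\lesssim\|G\|_K^2. \tag{8}
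$$

Both bounds on $a_h$ follow from (8) and the Cauchy–Schwarz and Young inequalities. They give a unique solution in $X_h\times\bar V_h$, and the multipliers exist by linear algebra.

To obtain (7), multiply (1) by $v$ and integrate by parts on each cell. Since $\nabla u$ is single-valued on facets and $\bar v=0$ on $\Gamma$, we have $\sum_K\int_{\partial K}(\nabla u)n\cdot\bar v=0$. Insert this term and subtract (6). ∎

From now on $\alpha\ge\alpha_0$ is fixed.

## 3 Interpolation and incompressibility on stretched cells

Let $\hat I:[H^1(\hat K)]^d\to\hat V$ be the canonical interpolant [7]. On a product cell it acts separately on the two factors of (5). On each factor it is the tensor product of a Raviart–Thomas interpolant and an $L^2$-projection. In all cases $\hat I$ is a bounded projection. It preserves the moments of the normal trace against $\bar Q(\hat F)$ and the moments of the divergence against $\hat Q$.

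The Piola transform gives a global interpolant $I$. It maps divergence-free $H^1$ fields that are tangent to $\Gamma$ into $X_h$. Let $\bar I$ be the $L^2(\hat F)$-projection onto $[\bar Q(\hat F)]^d$ on each facet, and put $\boldsymbol Iu=(Iu,\bar Iu)$.

**Lemma 2 (Estimates on a cell).** For $u\in[H^{k+1}(K)]^d$,

$$
N_K(u-Iu)\lesssim h^{k+1}\Big([U']_{k+1,0,K}+\frac h{\delta_K}[U_d]_{k+1,0,K}\Big), \tag{9}
$$

$$
\delta_K\|h_n^{-1/2}(u-\bar Iu)\|_{\partial K}\lesssim h^{k+1}[U]_{k+1,0,K}, \tag{10}
$$

$$
\|h_n^{1/2}(\nabla u-\Pi\nabla u)\|_{\partial K}\lesssim h^k[\nabla u]_{k,0,K}. \tag{11}
$$

*Proof.* Let $\tilde K=S_K(\hat K)$. For a function $\varphi$ of the chart variables, put $\tilde\varphi(s)=\varphi(a_K+D_Ks)$. The upper bound in (3) gives

$$
|K|^{1/2}|\tilde\varphi|_{H^i(\tilde K)}\lesssim h^i[\varphi]_{i,0,K}. \tag{12}
$$

Set

$$
U^*=\big(\tilde U',\,(h/\delta_K)\tilde U_d\big),\qquad \hat u=\operatorname{adj}(DS_K)(U^*\circ S_K).
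$$

Up to a constant factor, $\hat u$ is the Piola pull-back of $u$ under $T_K$. Hence

$$
(u-Iu)\circ T_K=M_K(\hat u-\hat I\hat u),\qquad
M_K=\frac{D\Phi}{\det D\Phi}\operatorname{diag}\Big(1,\dots,1,\frac{\delta_K}h\Big)\frac{DS_K}{\det DS_K}, \tag{13}
$$

and $\|M_K\|_{W^{1,\infty}(\hat K)}\lesssim1$.

In case (a), $\hat V$ contains $[\mathbb P_k]^d$. The Bramble–Hilbert lemma and the chain rule therefore give

$$
\|\hat u-\hat I\hat u\|_{H^1(\hat K)}\lesssim|\hat u|_{H^{k+1}(\hat K)}\lesssim\sum_{i=0}^{k+1}h^{k+1-i}|U^*|_{H^i(\tilde K)}.
$$

In case (b), the Piola pull-back of $[\mathbb P_k(\tilde K)]^2$ under $S_K$ lies in $\hat V$ [4]. Since $\tilde K$ is convex and shape regular,

$$
\|\hat u-\hat I\hat u\|_{H^1(\hat K)}\lesssim\inf_{q\in[\mathbb P_k]^2}\|U^*-q\|_{H^1(\tilde K)}\lesssim|U^*|_{H^{k+1}(\tilde K)}.
$$

In both cases (9) follows from (12) and (13).

The same argument applies with composition in place of the Piola transform. For $j\in\{k,k+1\}$ and $\varphi\in H^j(K)$, it yields a function $q$ with

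$$
N_K(\varphi-q)\lesssim h^j[\varphi]_{j,0,K},
$$

where $q\circ T_K$ lies in $\mathbb P_{j-1}$ in case (a) and in $\mathbb Q_{j-1}$ in case (b). Take $j=k+1$ and $\varphi=u$. The traces of $q$ lie in the facet space, so the best approximation property of $\bar I$ on $\hat F$ gives (10). Take $j=k$ and $\varphi=\nabla u$. Then $q\in W(K)$, so (4) and (8) give (11). ∎

The factor $h/\delta_K$ in (9) is the coupling of components mentioned in the introduction. Passing to the gradient costs a further factor $1/\delta_K$. The next lemma recovers one power of $\rho$ from incompressibility and another from the no-slip condition.

**Lemma 3 (Hardy inequalities).** Let $\omega=\Phi(B\times(0,\mu))$, where $\Phi$ is a wall chart and $0<\mu\le\ell$. If $\nabla\cdot u=0$ and $u\cdot n=0$ on $\Gamma$, then

$$
[U_d]_{m,s,\omega}\lesssim[U']_{m+1,s-1,\omega},\qquad s\in\{1,2\}. \tag{14}
$$

If $u=0$ on $\Gamma$, then

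$$
[U']_{m,1,\omega}\lesssim[\partial_zU']_{m,0,\omega}. \tag{15}
$$

*Proof.* Let $\varphi(0)=0$. Integrating by parts and dropping the non-positive boundary term at $\mu$ gives

$$
\int_0^\mu\rho^{-2s}\varphi^2\,dz\le\frac2{2s-1}\int_0^\mu\rho^{1-2s}|\varphi\,\partial_z\varphi|\,dz .
$$

Hence $\|\rho^{-s}\varphi\|_{(0,\mu)}\le2\|\rho^{1-s}\partial_z\varphi\|_{(0,\mu)}$.

Consider a term $\rho^{\beta_d-s}\partial^\beta U_d$ on the left of (14). If $\beta_d=0$, then $\partial^\beta U_d$ vanishes at $z=0$, and we apply this inequality followed by (2). If $\beta_d\ge1$, then by (2) the term equals

$$
-\rho^{(\beta_d-1)-(s-1)}\,\partial^{\beta-e_d}\nabla_\xi\cdot U',
$$

which is controlled by the right-hand side. This proves (14). In (15), the terms with $\beta_d=0$ are bounded by the one-dimensional inequality with $s=1$, and the other terms already appear on the right. ∎

**Lemma 4 (Divergence-free approximation).** Let $u\in[H^{k+3}(\Omega)]^d$ be divergence-free with $u\cdot n=0$ on $\Gamma$. Then

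$$
\|u-Iu\|\lesssim\Lambda h^{k+1}\|u\|_{k+2,\rho}. \tag{16}
$$

If moreover $u=0$ on $\Gamma$, then

$$
|\!|\!|\boldsymbol u-\boldsymbol Iu|\!|\!|\lesssim\Lambda^2h^k\|\nabla u\|_{k+2,\rho}. \tag{17}
$$

*Proof.* By (3) we have $1\lesssim h/\delta_K\lesssim\Lambda/\rho$ on $K$. Hence (4), (9) and (10) give

$$
\|u-Iu\|_K\lesssim h^{k+1}\big([U']_{k+1,0,K}+\Lambda[U_d]_{k+1,1,K}\big) \tag{18}
$$

and

$$
\|\nabla(u-Iu)\|_K+\|h_n^{-1/2}(Iu-\bar Iu)\|_{\partial K}\lesssim h^k\big(\Lambda[U']_{k+1,1,K}+\Lambda^2[U_d]_{k+1,2,K}\big).
$$

Square these bounds and sum over the cells assigned to each chart. In the interior chart $\rho\simeq1$, so the weights play no role. In a wall chart, (14) with $s=1$ yields (16). If $u=0$ on $\Gamma$, then (14) and (15) give

$$
[U']_{k+1,1,\omega}+[U_d]_{k+1,2,\omega}\lesssim[U']_{k+2,1,\omega}\lesssim[\partial_zU']_{k+2,0,\omega}\lesssim\|\nabla u\|_{k+2,\rho}+\|u\|_{k+2,\rho}.
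$$

By the Poincaré inequality, $\|u\|_{k+2,\rho}\lesssim\|\nabla u\|_{k+1,\rho}$. This proves (17). ∎

## 4 Pressure-robust error estimate and its sharpness

### 4.1 The upper bound

**Theorem 1 (Error estimate).** Let Assumption 1 hold, and let the velocity in (1) belong to $[H^{k+3}(\Omega)]^d$. Then

$$
\nu^{1/2}|\!|\!|\boldsymbol u-\boldsymbol u_h|\!|\!|+\sigma^{1/2}\|u-u_h\|
\lesssim\nu^{1/2}\Lambda^2h^k\|\nabla u\|_{k+2,\rho}+\sigma^{1/2}\Lambda h^{k+1}\|u\|_{k+2,\rho}.
$$

The constant is independent of $h$, $\varepsilon$, $\Lambda$, $\nu$, $\sigma$ and the pressure. In particular, for the Stokes problem,

$$
|\!|\!|\boldsymbol u-\boldsymbol u_h|\!|\!|\lesssim\Lambda^2h^k\|\nabla u\|_{k+2,\rho}. \tag{19}
$$

*Proof.* By (11),

$$
|R(\boldsymbol v)|\lesssim h^k\|\nabla u\|_{k,\rho}\,|\!|\!|\boldsymbol v|\!|\!|. \tag{20}
$$

For any $\boldsymbol w_h\in X_h\times\bar V_h$, test (7) with $\boldsymbol e_h=\boldsymbol u_h-\boldsymbol w_h$. The pressure term vanishes, and

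$$
\nu a_h(\boldsymbol e_h,\boldsymbol e_h)+\sigma\|e_h\|^2=\nu a_h(\boldsymbol u-\boldsymbol w_h,\boldsymbol e_h)+\sigma(u-w_h,e_h)-\nu R(\boldsymbol e_h). \tag{21}
$$

Take $\boldsymbol w_h=\boldsymbol Iu$. The result follows from Lemmas 1 and 4, (20) and the triangle inequality. ∎

### 4.2 The lower bound

Let $\Omega=(\mathbb R/\mathbb Z)\times(0,1)$ and $\ell=\frac14$, with coordinates $(x,z)$ in the lower half of the channel. Let $1/h\ge8$ be an integer, let $\varepsilon\le\frac18$, and let $\Lambda\ge1$. Put $M=\lceil\Lambda/h\rceil$ and $\delta=\varepsilon/M$.

Divide the channel by horizontal lines at heights $z_j$. Take $z_j=j\delta$ for $j\le M$, and give the remaining rows a thickness comparable to $h\rho$. On line $j$, place vertices at $x\in h\mathbb Z+jh/2$. Join each vertex $(x,z_j)$ to $(x+(-1)^jh/2,z_{j+1})$. This gives a mesh of parallelograms. Cutting them along their short diagonals gives a triangulation of Babuška–Aziz type [5, 23]. Both meshes satisfy Assumption 1, with affine $S_K$ and a fixed $C_0$.

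Fix $\zeta\in C_c^\infty(0,1)$ with $\zeta=1$ on $[\frac14,\frac34]$, and set

$$
\psi=\varepsilon\,\zeta(z/\varepsilon)\sin2\pi x,\qquad u=(\partial_z\psi,-\partial_x\psi),
$$

extended by zero. This field solves (1) with $p=0$ for a smooth force. It does not depend on $h$ or $\Lambda$, and

$$
\|\nabla u\|\simeq\|\nabla u\|_{k+2,\rho}\simeq\varepsilon^{-1/2}.
$$

**Theorem 2 (Sharpness).** On either mesh, every $\boldsymbol v\in X_h\times\bar V_h$ satisfies

$$
|\!|\!|\boldsymbol u-\boldsymbol v|\!|\!|\gtrsim\min\{1,\Lambda^2h^k\}\,\|\nabla u\|_{k+2,\rho}.
$$

*Proof.* Let $\mathcal E=|\!|\!|\boldsymbol u-\boldsymbol v|\!|\!|$, and let $\mathcal E_j^2$ be the contribution of the row $z_{j-1}<z<z_j$ to $\mathcal E^2$. Define $\chi(x,z)=\int_0^zv_1\,dz'$. Then $v=(\partial_z\chi,-\partial_x\chi)$. Normal traces of $v$ have degree $k$, so $\chi_j=\chi(\cdot,z_j)$ is a periodic piecewise polynomial of degree $k+1$ with breakpoints in $h\mathbb Z+jh/2$. In this proof, norms of functions of $x$ are taken in $L^2(0,1)$.

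*Step 1: variation along vertical lines.* Let $e=u_1-v_1=\partial_z(\psi-\chi)$. Almost every vertical line meets the cells of row $j\le M$ in at most two segments. Let $\mathcal J_j(x)$ be the sum, over these segments, of $\int|\partial_ze|\,dz$ and of the values of $|v-\bar v|$ at both endpoints. Every edge has length at least $h/2$, so $h_n\lesssim\delta$. The Cauchy–Schwarz inequality therefore gives

$$
\|\mathcal J_j\|\lesssim\delta^{1/2}\mathcal E_j.
$$

Since $u$ and $\bar v$ vanish on the wall, $|e|\le\sum_{j\le M}\mathcal J_j$ for $z<\varepsilon$. Thus $\|e(\cdot,z)\|\lesssim\varepsilon^{1/2}\mathcal E$ there, and

$$
\|\psi(\cdot,z_j)-\chi_j\|\lesssim\varepsilon^{3/2}\mathcal E\qquad(j\le M). \tag{22}
$$

By averaging over rows, there is an index $j$ with $z_{j\pm1}\in[\varepsilon/4,3\varepsilon/4]$ and $\mathcal E_j+\mathcal E_{j+1}\lesssim M^{-1/2}\mathcal E$. Put

$$
a=\tfrac12(\chi_{j-1}+\chi_{j+1}),\qquad b=\chi_j.
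$$

On these two rows $\psi$ does not depend on $z$, so

$$
2|a-b|=\Big|\int_{z_{j-1}}^{z_j}\big(e(x,z+\delta)-e(x,z)\big)\,dz\Big|\le\delta(\mathcal J_j+\mathcal J_{j+1}).
$$

Consequently,

$$
\|a-b\|\lesssim\delta^2\varepsilon^{-1/2}\mathcal E. \tag{23}
$$

*Step 2: staggered breakpoints.* Let $\Delta_hb=b(\cdot+h)-b$. We claim that

$$
\|\Delta_h^{k+2}b\|\lesssim\|a-b\|. \tag{24}
$$

Let $x_0$ be a breakpoint of $b$. Consider all pairs $(a,b)$ of piecewise polynomials of degree $k+1$ on the two grids, restricted to $(x_0,x_0+(k+3)h)$. They form a finite-dimensional space. The grids have no common breakpoint. If $a=b$ on this interval, then $b$ is therefore a single polynomial, and $\Delta_h^{k+2}b=0$ on $(x_0,x_0+h)$. Comparing seminorms and scaling gives

$$
\|\Delta_h^{k+2}b\|_{(x_0,x_0+h)}\lesssim\|a-b\|_{(x_0,x_0+(k+3)h)}.
$$

Summing the squares over $x_0$ proves (24).

*Step 3: the first Fourier coefficient.* Let $b_1=\int_0^1b\,\mathrm e^{-2\pi ix}dx$. Since $|\mathrm e^{2\pi ih}-1|\ge4h$, the bounds (23) and (24) give

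$$
|b_1|\lesssim h^{-k-2}\delta^2\varepsilon^{-1/2}\mathcal E.
$$

The corresponding coefficient of $\psi(\cdot,z_j)$ has modulus $\varepsilon/2$. Using (22) and $\delta\le h\varepsilon/\Lambda$, we obtain

$$
\varepsilon\lesssim\varepsilon^{3/2}\big(1+\Lambda^{-2}h^{-k}\big)\mathcal E ,
$$

which is the assertion. ∎

Theorems 1 and 2 give an exact criterion for the Stokes problem. Consider the worst error over the meshes of Assumption 1 and over solutions with $\|\nabla u\|_{k+2,\rho}\le1$. It is $O(h^k)$ if and only if $\Lambda$ is bounded, and it tends to zero if and only if $\Lambda^2h^k\to0$. Since Theorem 2 concerns best approximation, no other choice of bilinear form on these spaces can improve the criterion in this norm.

## 5 Viscosity-uniform estimates for boundary layers

Throughout this section,

$$
\sigma=1,\qquad \nu=\varepsilon^2\le1,\qquad\Lambda=1 .
$$

Other values $\sigma\ge\nu$ reduce to this case on division by $\sigma$. Let $g$ be the Helmholtz projection of $f$. Thus $\nabla\cdot g=0$, $g\cdot n=0$ on $\Gamma$, and $f-g$ is a gradient. Both $u$ and $\boldsymbol u_h$ depend on $f$ only through $g$.

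The tangential trace of $g$ need not vanish, and it produces a layer of the form $e^{-z/\varepsilon}$. For such a layer, $\varepsilon^{1/2}\|\nabla u\|$ and $\varepsilon\|\partial_nu\|_\Gamma$ are of order one, while its energy norm tends to zero with $\varepsilon$. To estimate the errors in these two quantities we use the structure of an extruded mesh.

**Assumption 2 (Extruded layers).** There are levels $0=z_0<\dots<z_L$ with $z_L\in[\ell/2,\ell]$, and a mesh of $\Gamma$ with cell maps $\gamma_E:\hat E\to E$. The cells in $\{z<z_L\}$ are the product cells

$$
T_K(\hat y,t)=\Psi\big(\gamma_E(\hat y),\,(1-t)z_{j-1}+tz_j\big).
$$

The surface mesh may be unstructured. The second construction in Remark 1 satisfies both assumptions in every smooth domain when $h$ is small.

### 5.1 Regularity and discrete truncation

**Lemma 5 (Uniform conormal regularity).** If $g\in[H^{k+6}(\Omega)]^d$, then

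$$
\|u-g\|_{k+2,\rho}+\varepsilon\|\nabla u\|_{k+2,\rho}\lesssim\varepsilon^{1/2}\|g\|_{H^{k+6}(\Omega)}.
$$

*Proof.* By density and linearity, we may assume that $g$ is smooth and $\|g\|_{H^{k+6}(\Omega)}=1$. Choose finitely many smooth vector fields $Z_i$ that are tangent to $\Gamma$ and generate all such fields over $C^\infty(\bar\Omega)$. Let $\langle\varphi\rangle_m$ be the sum of the norms $\|Z_{i_1}\cdots Z_{i_j}\varphi\|$ with $0\le j\le m$. For $|\beta|\le m$, it controls $z^{\beta_d}\partial^\beta\varphi$ in the wall charts and $\partial^\beta\varphi$ in the interior chart.

The symbol $\mathcal A(\cdots)$ denotes a pointwise linear combination of its arguments, with smooth coefficients independent of $\varepsilon$. Let $\mathcal V$ be the space of smooth divergence-free fields that vanish on $\Gamma$, and put

$$
\mathcal B(w,v)=\varepsilon^2(\nabla w,\nabla v)+(w,v).
$$

*Step 1: derivatives tangent to the wall.* Suppose that $w\in\mathcal V$ satisfies $\mathcal B(w,v)=(r,v)+\varepsilon(H,\nabla v)$ for all $v\in\mathcal V$, with $r$ and $H$ smooth. We claim that

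$$
\mathcal N_m(w):=\langle w\rangle_m+\varepsilon\langle\nabla w\rangle_m\lesssim\langle r\rangle_m+\langle H\rangle_m. \tag{25}
$$

For $m=0$, take $v=w$. For the induction step, let $Z=Z_i$ and define

$$
\mathcal L_iv=(Z\cdot\nabla)v-(v\cdot\nabla)Z+(\nabla\cdot Z)v.
$$

We have $\nabla\cdot\mathcal L_iv=\nabla\cdot(Z\,\nabla\cdot v)$, and $Z$ is tangent to $\Gamma$. Hence $\mathcal L_i$ maps $\mathcal V$ into itself, and

$$
\mathcal B(\mathcal L_iw,v)=\big[\mathcal B(\mathcal L_iw,v)+\mathcal B(w,\mathcal L_iv)\big]-(r,\mathcal L_iv)-\varepsilon(H,\nabla\mathcal L_iv).
$$

Now $\nabla\mathcal L_iv=Z\nabla v+\mathcal A(v,\nabla v)$, and integration by parts along $Z$ produces no boundary terms. The leading terms in the bracket cancel. The right-hand side thus equals $(r_1,v)+\varepsilon(H_1,\nabla v)$, with

$$
r_1=Zr+\mathcal A(r,\varepsilon H,w,\varepsilon^2\nabla w),\qquad H_1=ZH+\mathcal A(H,\varepsilon w,\varepsilon\nabla w).
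$$

Apply the induction hypothesis to $w$ and to each $\mathcal L_iw$. Since $\mathcal N_m(w)\lesssim\mathcal N_{m-1}(w)+\sum_i\mathcal N_{m-1}(\mathcal L_iw)$, this proves (25).

*Step 2: a corrector.* We use a divergence-free corrector of the classical kind (cf. [29]). Choose $\vartheta\in C_c^\infty([0,\ell))$ with $\vartheta(0)=0$ and $\vartheta'(0)=1$. Let $g_\Gamma$ be the trace of $g$, which is a tangent field. Define $\theta$ through its pull-back under $\Psi$:

$$
\Theta_\tau=\vartheta'(z/\varepsilon)\,g_\Gamma,\qquad\Theta_n=-\varepsilon\,\vartheta(z/\varepsilon)\operatorname{div}_\Gamma g_\Gamma.
$$

Then $\nabla\cdot\theta=0$ and $\theta=g$ on $\Gamma$. The operator $z\partial_z$ maps a compactly supported profile in $z/\varepsilon$ to another such profile. Therefore

$$
\mathcal N_{k+3}(\theta)\lesssim\varepsilon^{1/2}\|g_\Gamma\|_{H^{k+5}(\Gamma)}\lesssim\varepsilon^{1/2}.
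$$

The field $w=u-g+\theta$ satisfies the hypothesis of Step 1 with $r=\theta$ and $H=\varepsilon\nabla(\theta-g)$. It follows that

$$
\langle u-g\rangle_{k+3}+\varepsilon\langle\nabla u\rangle_{k+3}\lesssim\varepsilon^{1/2}. \tag{26}
$$

*Step 3: normal derivatives.* Since $\rho^j\lesssim z^j+\varepsilon^j$, it remains to bound the derivatives $(\varepsilon\partial_z)^j\partial_\xi^\beta$ with $j+|\beta|\le k+2$ in a wall chart. There $\Delta=\partial_z^2+\kappa\partial_z+\Delta'$, where $\kappa$ is smooth and $\Delta'$ is a second-order operator in $\xi$. The vorticity $\varpi=\nabla u-(\nabla u)^T$ satisfies

$$
(\varepsilon\partial_z)^2\varpi=\varpi-\big(\nabla g-(\nabla g)^T\big)-\varepsilon\kappa\,(\varepsilon\partial_z)\varpi-\varepsilon^2\Delta'\varpi. \tag{27}
$$

We claim that, with norms taken over the chart,

$$
\|(\varepsilon\partial_z)^j\partial_\xi^\beta\varpi\|\lesssim\varepsilon^{-1/2}\qquad(j+|\beta|\le k+2). \tag{28}
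$$

For $j=0$, (26) gives this even for $|\beta|\le k+3$. For $j=1$, we use the interpolation inequality on $(0,\ell)$,

$$
\|\varepsilon\partial_z\varphi\|\le t\|(\varepsilon\partial_z)^2\varphi\|+C_t\|\varphi\|\qquad(t>0),
$$

in which $C_t$ is independent of $\varepsilon\le1$. Apply it to $\varphi=\partial_\xi^\beta\varpi$, insert (27), and take $t$ small enough to absorb the term containing $\varepsilon\partial_z\varphi$. Induction on $|\beta|$ gives (28) for $j=1$. For $j\ge2$, apply $(\varepsilon\partial_z)^{j-2}\partial_\xi^\beta$ to (27) and use induction on $j$.

The vorticity and the tangential derivatives of $u$ determine the tangential part of $\partial_zu$. The equation $\nabla\cdot u=0$ determines its normal part. Thus $\nabla u=\mathcal A(\varpi,\nabla_\xi u)$. For $i\ge1$,

$$
(\varepsilon\partial_z)^i\nabla_\xi u=\varepsilon(\varepsilon\partial_z)^{i-1}\nabla_\xi\partial_zu .
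$$

The right-hand side involves derivatives of $\nabla u$ of total order at most $i$, with fewer than $i$ factors $\varepsilon\partial_z$. Induction on $j$, starting from (26), therefore gives (28) with $\nabla u$ in place of $\varpi$.

Finally, for $j\ge1$,

$$
\|(\varepsilon\partial_z)^j\partial_\xi^\beta(u-g)\|=\varepsilon\|(\varepsilon\partial_z)^{j-1}\partial_\xi^\beta\partial_z(u-g)\|\lesssim\varepsilon^{1/2}.
$$

This completes the proof. ∎

**Lemma 6 (Inverse and first-order estimates).** Under Assumptions 1 and 2,

$$
|\!|\!|(v,0)|\!|\!|\lesssim h^{-1}\|v/\rho\|\qquad\text{for }v\in V_h, \tag{29}
$$

$$
\|Iv\|+\varepsilon|\!|\!|\boldsymbol Iv|\!|\!|\lesssim\|v\|_{H^1(\Omega)}\qquad\text{for }v\in[H_0^1(\Omega)]^d. \tag{30}
$$

*Proof.* On a cell in $\{z<z_L\}$, the matrix $DS_K$ is block diagonal. It therefore commutes with the diagonal factor in (13). That factor also preserves $\hat V$ and commutes with $\hat I$. We may consequently replace $\delta_K/h$ by $1$ in the definitions of both $M_K$ and $U^*$. On all other cells $\delta_K\simeq h$. In either case we obtain the representation (13) with $M_K^{-1}$ bounded and with no large factor in $U^*$.

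For $v\in V_h$, equivalence of norms on $\hat V$ now gives $N_K(v)\lesssim\|v\|_K$. Then (29) follows from (4) and $\delta_K\simeq h\rho$.

For $v\in[H^1_0(\Omega)]^d$, repeat the proof of Lemma 2 with constants in place of $\mathbb P_k$. This gives

$$
N_K(v-Iv)+\delta_K\|h_n^{-1/2}(v-\bar Iv)\|_{\partial K}\lesssim h\|v\|_{H^1(K)}.
$$

Then (30) follows from (4) and $\delta_K\gtrsim h\varepsilon$. ∎

Let $z_*$ be the first level with $z_*\ge h\ell/2$. By (3), $z_*\simeq h$.

**Lemma 7 (Divergence-free truncation).** Let Assumptions 1 and 2 hold, and let $\mu\le z_*/2$ be a level. There is a linear map $\mathcal C_\mu:X_h\to X_h$ such that $\mathcal C_\mu v=v$ on $\{z<\mu\}$ and

$$
\|\mathcal C_\mu v\|_{\{z>\mu\}}\lesssim(\mu/h)^{1/2}\|v\|_{\{z<\mu\}}.
$$

*Proof.* Let $\Sigma_h\subset H(\operatorname{div}_\Gamma)$ be the Piola-mapped Raviart–Thomas space on the surface mesh. By (5) and normal continuity, the pull-back of $v\in X_h$ satisfies, in each layer,

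$$
V_\tau\in\Sigma_h\otimes\mathbb P_k,\qquad V_n\in(\operatorname{div}_\Gamma\Sigma_h)\otimes\mathbb P_{k+1}.
$$

Put $A=\int_0^\mu V_\tau\,dz\in\Sigma_h$. Incompressibility and $V_n(\cdot,0)=0$ give $V_n(\cdot,\mu)=-\operatorname{div}_\Gamma A$.

Define $\mathcal C_\mu v$ to be $v$ for $z<\mu$ and zero for $z>z_*$. For $\mu<z<z_*$, let its pull-back have the tangential and normal components

$$
-\frac{A}{z_*-\mu},\qquad-\frac{z_*-z}{z_*-\mu}\operatorname{div}_\Gamma A .
$$

This field belongs to $V_h$, is divergence-free, and has continuous normal components. It therefore lies in $X_h$.

The surface cells are shape regular and of size $h$, so $\|\operatorname{div}_\Gamma A\|_\Gamma\lesssim h^{-1}\|A\|_\Gamma$. Since $z_*-\mu\simeq h$, the Cauchy–Schwarz inequality gives

$$
\|\mathcal C_\mu v\|^2_{\{z>\mu\}}\lesssim h^{-1}\|A\|_\Gamma^2\lesssim h^{-1}\mu\,\|v\|^2_{\{z<\mu\}}. \qquad∎
$$

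### 5.2 Velocity, wall shear stress and pressure

On $\Gamma$, the method approximates $\partial_nu$ by the numerical flux

$$
t_h=(\Pi\nabla u_h)n-\alpha h_n^{-1}u_h.
$$

Let $\pi_hp\in Q_h$ be defined on each cell by the $L^2(\hat K)$-projection of $p\circ T_K$ onto $\hat Q$.

**Theorem 3 (Uniform convergence).** Let $\sigma=1$ and $\nu=\varepsilon^2\le1$, and let Assumption 1 hold with $\Lambda=1$. Suppose that the Helmholtz projection $g$ of $f$ lies in $[H^{k+6}(\Omega)]^d$. Then

$$
\varepsilon|\!|\!|\boldsymbol u-\boldsymbol u_h|\!|\!|+\|u-u_h\|\lesssim\big(\varepsilon^{1/2}h^k+h^{k+1}\big)\|g\|_{H^{k+6}(\Omega)}. \tag{31}
$$

If Assumption 2 also holds, then

$$
\varepsilon^{1/2}|\!|\!|\boldsymbol u-\boldsymbol u_h|\!|\!|\lesssim h^k\|g\|_{H^{k+6}(\Omega)}, \tag{32}
$$

$$
\varepsilon\|\partial_nu-t_h\|_\Gamma\lesssim h^{k-1/2}\|g\|_{H^{k+6}(\Omega)}, \tag{33}
$$

$$
\inf_{c\in\mathbb R}\|p_h-\pi_hp-c\|\lesssim\big(\varepsilon^{1/2}h^k+h^{k+1}\big)\|g\|_{H^{k+6}(\Omega)}. \tag{34}
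$$

No relation between $h$ and $\nu$ is required.

*Proof.* Normalise $\|g\|_{H^{k+6}(\Omega)}=1$. Estimate (31) follows from Theorem 1 and Lemma 5. For the rest of the proof, let Assumption 2 hold.

By (3), there is a constant $C_1$ such that the first level at or above any $\mu\in[\varepsilon,z_L]$ is at most $C_1\mu$. If $\varepsilon>\ell h^2/(4C_1)$, then (32) follows from (31). In Steps 1–3 we therefore assume that $\varepsilon\le\ell h^2/(4C_1)$. Let $\lambda$ be the first level with $\lambda\ge\varepsilon/h$. Then

$$
\lambda\simeq\varepsilon/h,\qquad\varepsilon\le\lambda\le z_*/2.
$$

*Step 1: the interpolation error near the wall.* Let $\eta=u-Iu$. We claim that for every level $\mu\in[\lambda,z_*/2]$,

$$
\|\eta\|\lesssim h^{k+1},\qquad\|\eta\|_{\{z<\mu\}}\lesssim\mu^{1/2}h^{k+1}. \tag{35}
$$

The first bound follows from (16) and Lemma 5. For the second, write $u=(u-g)+g$. By the same two results, the interpolation error of $u-g$ has norm $\lesssim\varepsilon^{1/2}h^{k+1}$ on all of $\Omega$. For $g$, sum (18) over the cells in $\{z<\mu\}$ and apply (14) on that strip. This gives

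$$
\|g-Ig\|_{\{z<\mu\}}\lesssim h^{k+1}\|g\|_{H^{k+2}(\{z<\mu\})}\lesssim\mu^{1/2}h^{k+1},
$$

where the last step uses the Sobolev embedding in the variable $z$. Since $\varepsilon\le\mu$, (35) follows.

*Step 2: an outer correction.* Let

$$
X_h^\lambda=\{v\in X_h:\ v=0\text{ on }\{z<\lambda\}\},
$$

and let $c_h$ be the $L^2$-projection of $\eta$ onto $X_h^\lambda$. Then $\|c_h\|+\|\eta-c_h\|\lesssim h^{k+1}$.

For a level $\mu\in[\lambda,z_*/2]$, the field $\mathcal C_\mu c_h$ lies in $X_h^\lambda$. It is therefore orthogonal to $\eta-c_h$, and

$$
\|c_h\|^2_{\{z<\mu\}}=(\eta,c_h)_{\{z<\mu\}}+(\eta-c_h,\mathcal C_\mu c_h)_{\{z>\mu\}}.
$$

Lemma 7 and (35) give

$$
\|c_h\|^2_{\{z<\mu\}}\lesssim\mu h^{2k+1}. \tag{36}
$$

This bound extends to all real $\mu\ge\lambda$. If $C_1\mu\le z_*/2$, round $\mu$ up to a level. Otherwise $\mu\gtrsim h$, and the global bound on $c_h$ suffices.

Now apply (29), and use (36) on the strips $2^i\lambda<z<2^{i+1}\lambda$. We obtain

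$$
|\!|\!|(c_h,0)|\!|\!|^2\lesssim h^{-2}\sum_{i\ge0}(2^i\lambda)^{-1}h^{2k+1}\lesssim\lambda^{-1}h^{2k-1}\lesssim\varepsilon^{-1}h^{2k}. \tag{37}
$$

*Step 3: the balanced estimate.* Put $\boldsymbol w_h=(Iu+c_h,\bar Iu)\in X_h\times\bar V_h$. By (17), Lemma 5 and (37),

$$
|\!|\!|\boldsymbol u-\boldsymbol w_h|\!|\!|\lesssim\varepsilon^{-1/2}h^k.
$$

For any $v\in X_h$ we have $v-\mathcal C_\lambda v\in X_h^\lambda$. Hence Lemma 7 and (35) give

$$
|(u-w_h,v)|=|(\eta-c_h,\mathcal C_\lambda v)|\lesssim\big(\lambda^{1/2}+(\lambda/h)^{1/2}\big)h^{k+1}\|v\|\lesssim\varepsilon^{1/2}h^k\|v\|.
$$

Insert these two bounds in (21), and bound $R$ by (20) and Lemma 5. The result is

$$
\varepsilon^2|\!|\!|\boldsymbol e_h|\!|\!|^2+\|e_h\|^2\lesssim\varepsilon^{1/2}h^k\big(\varepsilon|\!|\!|\boldsymbol e_h|\!|\!|+\|e_h\|\big).
$$

The triangle inequality proves (32).

*Step 4: the wall shear stress.* On $\Gamma$,

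$$
\partial_nu-t_h=(\nabla u-\Pi\nabla u)n+\big(\Pi\nabla(u-u_h)\big)n+\alpha h_n^{-1}u_h .
$$

Since $\bar u_h=0$ on $\Gamma$, the bounds (8) and (11), together with Lemma 5 and (32), give

$$
\|h_n^{1/2}(\partial_nu-t_h)\|_\Gamma\lesssim h^k\|\nabla u\|_{k,\rho}+|\!|\!|\boldsymbol u-\boldsymbol u_h|\!|\!|\lesssim\varepsilon^{-1/2}h^k.
$$

As $h_n\gtrsim h\varepsilon$, this proves (33).

*Step 5: the pressure.* Choose $c$ so that $q=p_h-\pi_hp-c\in Q_h$ has zero mean. Take $v\in[H_0^1(\Omega)]^d$ with $\nabla\cdot v=q$ and $\|v\|_{H^1(\Omega)}\lesssim\|q\|$. Transforming to the reference cells shows that

$$
(q,\nabla\cdot Iv)=\|q\|^2,\qquad(p-\pi_hp,\nabla\cdot Iv)=0.
$$

Moreover, $\nabla\cdot Iv$ has zero mean. Test (7) with $\boldsymbol Iv$, and use Lemma 1, (20) and (30). This gives

$$
\|q\|^2\lesssim\Big(\varepsilon|\!|\!|\boldsymbol u-\boldsymbol u_h|\!|\!|+\varepsilon h^k\|\nabla u\|_{k,\rho}+\|u-u_h\|\Big)\|q\|.
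$$

Now (34) follows from (31) and Lemma 5. ∎

**Remark 3 (Unstructured layers).** Suppose that $g$ is known, as in an implicit step from a given solenoidal velocity, and that the load in (6) is replaced by $(Ig,v)$. Then (32) and (33) hold without Assumption 2. Indeed, take $\boldsymbol w_h=\boldsymbol Iu$ in (21). The mass term on the right becomes $\big((u-g)-I(u-g),e_h\big)$. By (16) and Lemma 5 it is $\lesssim\varepsilon^{1/2}h^{k+1}\|e_h\|$, so no outer correction is needed.

## 6 Conclusions

We have determined how far cells may be stretched along a no-slip wall before an exactly divergence-free HDG method can lose accuracy. Aspect ratios proportional to the reciprocal of the wall distance preserve optimal, pressure-robust convergence on curved and unstructured meshes. Exceeding this threshold by a factor $\Lambda$ costs a factor $\Lambda^2$, and this loss is attained. For the generalised Stokes problem on extruded meshes, the method approximates the boundary layer and the wall shear stress uniformly in the viscosity, under hypotheses on the data alone. This answers the question on boundary-layer meshes raised in [10] for smooth walls.

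The analysis concerns linear problems, fixed polynomial degree and exactly represented boundaries. We do not know whether the order $k-\frac12$ in (33) can be improved, or whether (32) holds for the unmodified load without Assumption 2.
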